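# Root-n rate, asymptotic normality and confidence intervals for the correlation adjusted debiased Lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** Celentano and Montanari introduced the correlation adjusted debiased (CAD) estimator of a regression coefficient, for problems in which neither the outcome model nor the covariate model can be estimated consistently. They bounded its error by $\sqrt{p^{1-c_0}/n}$ for an unspecified $c_0>0$, and left the true rate and inference open. Under their assumptions we prove a sub-Gaussian bound at the parametric rate. When the covariate sample is not much smaller than the labelled sample, we also prove a Berry–Esseen theorem and construct confidence intervals of length $O(n^{-1/2})$. The intervals are available both when the covariance of the nuisance covariates is known and when it is unknown but the total sample size exceeds the dimension by a constant factor.

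## 1. Setting and previous results

### The model

As in [CM], let
$$y=w\beta+X\theta+\sigma z,\qquad w=X\gamma+\kappa w^\perp .$$
The matrix $X\in\mathbb R^{N\times p}$ has i.i.d. $\mathsf N(0,\Sigma)$ rows. The vectors $z,w^\perp$ are standard Gaussian, and $X,z,w^\perp$ are independent. The target is $\beta$.

Put $(y_1,\theta_1)=(w,\gamma)$ and $(y_2,\theta_2)=(y,\theta+\beta\gamma)$. Regression $k\in\{1,2\}$ uses a deterministic set of units $I_k$, where $I_1\cup I_2=[N]$. The outcome is used only on $I_2$. Let $D_k$ be the coordinate projection onto $I_k$, and write
$$n_k=|I_k|,\qquad n_{12}=|I_1\cap I_2|,\qquad n=\min(n_1,n_2).$$
The nuisance estimates are
$$\hat\theta_k=\arg\min_\vartheta\ \frac1{2n_k}\|D_k(y_k-X\vartheta)\|^2+\Omega_k(\vartheta).$$

**Assumption A.** For a constant $K\ge2$, the numbers $\kappa,\sigma$ and the eigenvalues of $\Sigma$ lie in $[1/K,K]$. Also $|\beta|\le K$ and $p\le Kn$. Each regression is of one of two types.

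- **(Q)** $\Omega_k=\frac{\mu_k}2\|\cdot\|^2$ with $\mu_k\ge0$ and $\mu_k\|\theta_k\|\le K$. Either $n_k\ge(1+1/K)p$ or $\mu_k\ge1/K$.
- **(L)** $\Omega_k=\lambda_kn_k^{-1/2}\|\cdot\|_1$ with $\lambda_k\in[1/K,K]$ and $n_k\le Kp$, and
$$\mathbb P\big(\|\Sigma^{1/2}(\hat\theta_k-\theta_k)\|\le K,\ \ \|\hat\theta_k\|_0\le(1-1/K)n_k\big)\ge1-Ke^{-n_k/K}.\tag{1}$$

Assumptions A1–A2 of [CM] imply Assumption A.

- For least squares this is immediate.
- For ridge, $\mu_k=\lambda_k\sqrt{p/n_k}$ and $\|\theta_k\|$ are bounded. A2 keeps either $n_k/p-1$ or $\lambda_k$ above a positive constant. In the second case, either $n_k\ge2p$ or $\mu_k$ is bounded below.
- For the Lasso we use [CM, Lemmas C.1, E.1, H.1], which build on [CMW]. For fixed small $\epsilon$, they give two statements with probability $1-Ce^{-cp}$. The error norm is within $C\epsilon$ of a bounded deterministic number. The support size is within $\epsilon p$ of a deterministic number that is at most $(1-c')n_k$, with $c'>0$ independent of $\epsilon$. This yields (1).

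We use no other result of [CM].

### The estimator

Let $T_k$ be the support of $\hat\theta_k$. The hat matrices in cases (Q) and (L) are, respectively,
$$H_k=X(X^\top D_kX+n_k\mu_kI)^{-1}X^\top D_k,\qquad H_k=X_{T_k}(X_{T_k}^\top D_kX_{T_k})^{-1}X_{T_k}^\top D_k .$$
Define
$$d_k=\operatorname{tr}H_k,\qquad m_k=n_k-d_k,\qquad f_k=y_k-X\hat\theta_k,\qquad R_k=D_k(I-H_k)/m_k,$$
$$a_k=D_kf_k/m_k,\qquad b_k=\Sigma^{-1/2}X^\top a_k,\qquad Q_{kl}=\langle a_k,a_l\rangle,\qquad B_{kl}=\langle b_k,b_l\rangle,$$
and
$$F_l=\langle f_1,a_l\rangle+(p-d_l)Q_{1l}-B_{1l}\qquad(l=1,2),$$
$$F_3=(p-d_1-d_2)\Big(\frac{n_{12}}{n_1n_2}\langle f_1+d_1a_1,a_2\rangle-Q_{12}\Big).$$

In the notation of [CM], $f_k+d_ka_k$ is the vector of adjusted residuals, and $b_k=\Sigma^{1/2}(\hat\theta_k^{\rm d}-\hat\theta_k)$. Substituting into their definitions gives
$$\hat\kappa^2=F_1,\qquad \hat\beta_{\rm cad}=(F_2+F_3)/F_1 .$$

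We also use $\tilde\beta=F_2/F_1$. If $I_2\subseteq I_1$ or $I_1\cap I_2=\emptyset$, then $F_3=0$ and $\tilde\beta=\hat\beta_{\rm cad}$. The nested choice $I_2\subseteq I_1$ is always available, since every labelled unit carries $(w_i,x_i)$.

### Previous results

Theorem 2.1 of [CM] states that, for some $c_0>0$,
$$\mathbb P\Big(|\hat\beta_{\rm cad}-\beta|>\sqrt{p^{1-c_0}/n}\Big)\le Cp^{-2}.\tag{2}$$
Their Remark 2.3 says that this is probably not optimal, reports approximate normality in simulations, and leaves inference open. The closest related results are the following.

- **Rates for penalized fits.** Tan, Romon and Bellec [TRB] obtain an $O_P(n^{-1/2})$ rate for a noise covariance estimator of the same form. They use a multi-task fit on one common sample with known $\Sigma$. Without a ridge term they need at most $(1-c)n/2$ active variables. Bellec et al. [BDKPT] obtain $n^{-1/2}$ rates for risk estimation with overlapping samples and strongly convex penalties. McGrath et al. [MMMW] obtain root-$n$ rates and limiting variances for the conditional covariance, using ridge, sample splitting and isotropic designs.
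- **Moment estimators.** These are asymptotically normal [D, CLM]. They do not fit the nuisance and require bounded $\|\theta_k\|$. The Lasso assumptions of [CM] allow a linear number of arbitrarily large coefficients.
- **Known covariate model.** Inference by debiasing is available when $\gamma$ is known [BZ, CMW].
- **No side information.** Lu [L] shows that for dense models with unknown covariance and $p/N>1$, the minimax rate is polynomially slower than $N^{-1/2}$. So the parametric rate needs extra information, such as that used by CAD.

To our knowledge, no limit law was known for CAD.

## 2. New results

Throughout, $C,c>0$ depend only on $K$. Write $\operatorname{Kol}(Y)=\sup_x|\mathbb P(Y\le x)-\Phi(x)|$, where $\Phi$ is the standard normal distribution function. Statistics may be given arbitrary values where they are undefined.

**Theorem 1 (rate).** Under Assumption A, for any overlap of $I_1,I_2$ and all $0<\epsilon\le1$,
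$$\mathbb P(|\hat\beta_{\rm cad}-\beta|>\epsilon)\le Ce^{-cn\epsilon^2}.$$
The same holds for $\tilde\beta$.

This replaces $p^{1-c_0}$ in (2) by $C\log p$. When $n_2\le Kn_1$, it is optimal up to constants. Indeed, changing $\beta$ by $\epsilon$ with $\theta_1,\theta_2$ fixed costs Kullback–Leibler divergence $n_2\kappa^2\epsilon^2/(2\sigma^2)$, so the usual two-point lower bound applies.

**Theorem 2 (normality).** Assume A and $n_2\le Kn_1$. For any overlap there is a deterministic $\tau\in[c,C]$ such that
$$\operatorname{Kol}\big(\sqrt n(\hat\beta_{\rm cad}-\beta)/\tau\big)\le Cn^{-1/9}.$$

To estimate the variance, define for $\omega\in\mathbb R^2$ and $k,l\in\{1,2\}$
$$\hat\Gamma_{kl}=\omega_lF_k+\mathbf 1_{l=1}\sum_{j=1}^2\omega_j\big((p-d_j)Q_{kj}-B_{kj}\big),\qquad \Xi_{kl}=\omega_lQ_{1k},$$
$$\begin{aligned}\hat V(\omega)={}&F_1\,\omega^\top Q\omega+Q_{11}\,\omega^\top B\omega+\sum_{k,l}\Big[\hat\Gamma_{kl}\hat\Gamma_{lk}\operatorname{tr}(R_kR_l)+2\,\Xi_{kl}\hat\Gamma_{lk}\operatorname{tr}(H_kR_l)\\&\qquad+\Xi_{kl}\Xi_{lk}\big(p-d_k-d_l+\operatorname{tr}(H_kH_l)\big)\Big].\end{aligned}\tag{3}$$

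**Theorem 3 (confidence intervals).** Assume A and $n_2\le Kn_1$, and let $\hat V=\hat V(-\tilde\beta,1)$.

(a) For any overlap,
$$\operatorname{Kol}\Big(\hat\kappa^2(\tilde\beta-\beta)\big/\sqrt{\hat V}\Big)\le Cn^{-1/9},$$
and $c\le n\hat V\le C$ with probability at least $1-C/n$.

(b) Suppose that $I_2\subseteq I_1$ and that regression 1 is least squares. Then $b_1=0$, so $\Sigma$ enters only through $B_{22}$ in (3). Part (a) remains true when $B_{22}$ is replaced by
$$\hat B_{22}=(p-d_2)Q_{22}-\frac{(p-d_2)\|Pa_2\|^2-m_1\|H_1a_2\|^2}{\operatorname{tr}(PR_2)},\qquad P=I-H_1 .$$

Thus the normal interval centred at $\tilde\beta$ with standard error $\sqrt{\hat V}/\hat\kappa^2$ has coverage within $Cn^{-1/9}$ of its nominal level. In case (b) it needs no knowledge of $\Sigma$, even when $n_2<p$.

We also obtain a limit law for the Lasso noise-level estimator of [BEM], with general $\Sigma$.

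**Corollary 4.** Consider regression 1 alone, satisfying Assumption A with $n=n_1$. Then
$$\operatorname{Kol}\Big((\hat\kappa^2-\kappa^2)\big/\sqrt{\hat V(1,0)}\Big)\le Cn^{-1/9}.$$
For the Lasso, with $\varrho=\|D_1f_1\|^2/m_1$,
$$\hat V(1,0)=\frac2{m_1}\Big[\hat\kappa^4+(\varrho-\hat\kappa^2)^2+\frac{p-d_1}{m_1}\varrho^2\Big].$$

When $d_1=0$, this is the plug-in form of Dicker's variance for the moment estimator [D].

We keep the Gaussian design of [CM], and we do not claim that the exponent $1/9$ is optimal. For overlap patterns with $F_3\ne0$, our intervals are centred at $\tilde\beta$ rather than $\hat\beta_{\rm cad}$.

### Method and credit

We show that the error of CAD is, up to a remainder of order $1/n$, the Gaussian divergence of an explicit low-rank vector field $U$. The normal approximation in [BZ] applies when $\|\nabla U\|_F$ is small compared with $\|U\|$. Here the two are typically of the same order.

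We instead use Ramer's change of variables [R] with a complex parameter, in the spirit of Johansson's method for linear eigenvalue statistics [J]. Stein's formula in the design matrix, the derivative formula (6), and Lipschitz extension from a good event follow [B, BZ]. Counting nearly active Lasso coordinates is an idea from [MM, CMW].

We may assume that $n$ exceeds a constant depending on $K$. For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ are the operator, Frobenius and trace norms. We use three standard facts.

- **(F1)** An $r\times d$ standard Gaussian matrix has norm at most $\sqrt r+\sqrt d+x$ with probability at least $1-e^{-x^2/2}$. For $d\le r$, its least singular value $s_{\min}$ is at least $\sqrt r-\sqrt d-x$ with the same probability. If $2\le d\le(1-\eta)r$ and $\epsilon\le\eta/e$, then $\mathbb P(s_{\min}\le\epsilon\sqrt r)\le(e\epsilon/\eta)^{\eta r}$ [HMT, Proposition A.3].
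- **(F2)** The $r$-neighbourhood of a set of Gaussian measure at least $1/4$ has measure at least $1-4e^{-r^2/4}$.
- **(F3)** If $O$ is Haar distributed on $SO(r)$ and $\phi$ is $L$-Lipschitz in Frobenius norm, then $\mathbb P(|\phi(O)-\mathbb E\phi(O)|>x)\le2e^{-crx^2/L^2}$ [V, Theorem 5.2.7].

## 3. Normal approximation of a Gaussian divergence

Let $Z$ be a standard Gaussian vector in a Euclidean space with norm $|\cdot|$. For a Lipschitz vector field $U$ on that space, set
$$\delta U=\langle Z,U\rangle-\operatorname{tr}\nabla U,\qquad V(U)=|U|^2+\operatorname{tr}\big((\nabla U)^2\big).$$

**Lemma 5.** Let $M\ge1$. Suppose that $U$ is $(M/n)$-Lipschitz, $|U|^2\le M/n$, and $\|\nabla U\|_F^2\le M/n$ almost everywhere. The following hold with constants depending only on $M$.

(a) $\mathbb P(|\delta U|>\epsilon)\le2e^{-cn\epsilon^2}$ for $0<\epsilon\le1$.

(b) $\mathbb E(\delta U)^2=\mathbb EV(U)$.

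(c) Suppose $\nu\in[1/M,M]$ and $\mathbb P(|nV(U)-\nu|>\epsilon)\le Me^{-n\epsilon^3/M}$ for $0<\epsilon\le1$. Then $\operatorname{Kol}(\sqrt{n/\nu}\,\delta U)\le Cn^{-1/9}$.

*Proof.* For real $|t|<n/M$, the map $x\mapsto x-tU(x)$ is a bi-Lipschitz bijection with positive Jacobian determinant. Changing variables in the Gaussian integral gives
$$\mathbb E\big[\det(I-t\nabla U)\exp\big(t\langle Z,U\rangle-t^2|U|^2/2\big)\big]=1 .$$
Since $U$ and $\nabla U$ are bounded, the left side is entire in $t$. The identity therefore holds for all complex $t$. Its second derivative at $0$ gives (b), the known second-order Stein formula.

For $j\ge2$ we have $|\operatorname{tr}((\nabla U)^j)|\le(M/n)^{j-1}$. Expanding the logarithm of the determinant gives, for complex $|t|\le n/(2M)$,
$$\mathbb E\exp\big(t\,\delta U-t^2V(U)/2+\rho_t\big)=1,\qquad|\rho_t|\le M^2|t|^3/n^2.\tag{4}$$
Since $|V(U)|\le2M/n$, real $t$ in this range satisfy $\mathbb Ee^{t\delta U}\le e^{2Mt^2/n}$. Taking $t=\pm n\epsilon/(4M)$ proves (a).

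For (c), let $Y=n^{1/3}|nV(U)-\nu|$. The hypothesis and the bound $Y\le3Mn^{1/3}$ give $\mathbb P(Y>x)\le Ce^{-cx^3}$ for all $x>0$. Take $t=is\sqrt n$ in (4), with $|s|\le n^{1/9}$, and multiply by $e^{-s^2\nu/2}$. This gives
$$e^{-s^2\nu/2}=\mathbb E\big[e^{is\sqrt n\,\delta U}e^{\xi}\big],\qquad|\xi|\le s^2n^{-1/3}(Y+M^2).$$
Hence
$$\big|\mathbb Ee^{is\sqrt n\,\delta U}-e^{-s^2\nu/2}\big|\le\mathbb E|\xi|e^{|\xi|}\le Cs^2n^{-1/3}.$$
Esseen's smoothing inequality with cutoff $n^{1/9}$ bounds the Kolmogorov distance by $C(n^{2/9}n^{-1/3}+n^{-1/9})$. ∎

## 4. Stability of the regressions

Let $G=X\Sigma^{-1/2}$ and $Z=[G,w^\perp,z]$, a standard Gaussian $N\times(p+2)$ matrix. Identify $\mathbb R^p$ with the first $p$ coordinates of $\mathbb R^{p+2}$, and pad matrices with zeros accordingly. Put
$$s_1=\kappa e_{p+1},\qquad s_2=\kappa\beta e_{p+1}+\sigma e_{p+2},\qquad S_{kl}=\langle s_k,s_l\rangle,$$
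$$v_k=\Sigma^{1/2}(\hat\theta_k-\theta_k),\qquad u_k=s_k-v_k .$$
Then $f_k=Zu_k$, $S_{11}=\kappa^2$ and $S_{12}=\kappa^2\beta$.

To handle unequal sample sizes, set
$$W=(D_1/n_1+D_2/n_2)^{1/2},\qquad\tilde Z=WZ,\qquad E_k=W^{-2}D_k/n_k .$$
Thus $\|W\|^2\le2/n$, $\|W\|_F^2=2$ and $\|E_k\|\le1$.

Finally, $H_k=GA_kG^\top D_k$, where in cases (Q) and (L), respectively,
$$A_k=\Sigma^{1/2}(X^\top D_kX+n_k\mu_kI)^{-1}\Sigma^{1/2},\qquad A_k=\Sigma^{1/2}(X_{T_k}^\top D_kX_{T_k})^{-1}\Sigma^{1/2}.$$
The last inverse is padded with zeros outside $T_k$.

For a Lasso regression, define its subgradient $t$ and a vector $\pi$ by
$$t=\frac{X^\top D_kf_k}{\lambda_k\sqrt{n_k}}\in[-1,1]^p,\qquad \pi=\sqrt{n_k}\,\hat\theta_k+t .$$
Then $j\in T_k$ exactly when $|\pi_j|>1$. Let $\mathcal N_\alpha$ count the coordinates with $\big||\pi_j|-1\big|\le\alpha$, summed over the regressions of type (L).

A prime denotes a quantity computed from a second matrix $Z'$. A dot denotes the derivative in a direction $\dot Z$.

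**Lemma 6.** There is an event $\mathcal E$ with $\mathbb P(\mathcal E^c)\le Ce^{-cn}$ and the following properties.

(a) On $\mathcal E$, the norms $\|\tilde Z\|$, $\|v_k\|$ and $\|n_kA_k\|$ are at most $C$, and $m_k\ge cn_k$.

(b) For $Z,Z'\in\mathcal E$,
$$\|v_k-v_k'\|\le C\|\tilde Z-\tilde Z'\|_F.\tag{5}$$

(c) At each point of $\mathcal E$, $v_k$ is differentiable and
$$\dot v_k=A_k\big(\dot Z^\top D_kf_k+Z^\top D_k\dot Zu_k\big).\tag{6}$$

(d) $\mathbb E[\mathcal N_\alpha\mathbf 1_{\mathcal E}]\le Cn\alpha$ for all $\alpha>0$.

*Proof.* By (F1) we may require $\|D_kZ\|\le C\sqrt{n_k}$ for both $k$. This bounds $\|\tilde Z\|$. Now fix $k$ and drop that index, except on $n_k$. In this proof, $X$, $y=y_k$ and $f$ are restricted to the rows in $I_k$.

*The event in case (Q).* By (F1), or because $\mu\ge1/K$, we may require $\|n_kA\|\le C$. Then
$$v=A(G^\top DZs-n_k\mu\Sigma^{-1/2}\theta_k)$$
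is bounded. If $n_k\ge(1+1/K)p$, then $m\ge n_k-p\ge cn_k$. If $\mu\ge1/K$, the eigenvalues of $DH$ are at most $1-c$, so again $m\ge cn_k$. Differentiating the normal equations gives (6).

*The event in case (L).* Here $n\le n_k\le Kp\le K^2n$. Put $\eta=1/(4K)$. By (1) we may require $\|v\|\le K$ and $|T|\le(1-4\eta)n_k$. By the last part of (F1) and a union bound over at most $2^p$ supports, we may also require
$$\|X\vartheta\|^2\ge cn_k\|\vartheta\|^2\quad\text{whenever }\|\vartheta\|_0\le(1-\eta)n_k.\tag{7}$$
This proves (a).

For almost every $X$, the Lasso solution is unique for all $y$, has linearly independent active columns, and is continuous and piecewise affine in $y$ (see [T]). Let $\Pi_T$ be the projection onto $\ker X_T^\top$. The optimality conditions give
$$\hat\theta_T=(X_T^\top X_T)^{-1}(X_T^\top y-\lambda\sqrt{n_k}\,t_T),\qquad f=\Pi_Ty+\lambda\sqrt{n_k}\,X_T(X_T^\top X_T)^{-1}t_T.\tag{8}$$

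Condition on an $X$ satisfying (7). Fix a candidate support $T$, signs $t_T$, and a disjoint set $J$ with $|T\cup J|\le(1-\eta)n_k$. The vector $t_J$ computed from (8) is Gaussian, with covariance
$$S_{kk}\,X_J^\top\Pi_TX_J/(\lambda^2n_k)\succeq cI$$
by (7). It therefore lies in a given cube of side $\alpha_0$ with probability at most $(C\alpha_0)^{|J|}$.

Take $|J|=\lceil\eta n_k\rceil$ and sum over the at most $5^p$ choices of $T$, $J$ and their signs. For a small enough constant $\alpha_0$, this shows that we may also require
$$\#\{j:|t_j|\ge1-\alpha_0\}\le(1-2\eta)n_k.\tag{9}$$

Taking $|J|=1$ shows that, after removing a null set, $|t_j|<1$ for all $j\notin T$. The support and signs are then locally constant in $Z$. Differentiating $X_T^\top f=\lambda\sqrt{n_k}\,t_T$ gives (6).

Let $\mathcal E$ be the intersection of all these requirements, for $k=1,2$.

*Proof of (b).* Let $\Theta=\tilde Z^\top E_k\tilde Z$, $\epsilon=\|\tilde Z-\tilde Z'\|_F$ and $q=v-v'$. The first $p$ coordinates of $\Theta u$ form a subgradient of $v\mapsto\Omega(\theta_k+\Sigma^{-1/2}v)$. Monotonicity of the subgradient gives
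$$\langle q,\Theta q\rangle+\mu\|\Sigma^{-1/2}q\|^2\le\langle q,(\Theta-\Theta')u'\rangle\le C\epsilon\|q\|,\tag{10}$$
with $\mu=0$ for the Lasso. In case (Q), the left side is at least $c\|q\|^2$, which proves (5).

In case (L), $\|q\|\le C$, so it suffices to treat $\epsilon$ below a small constant. By (10), $\|\Theta q\|^2\le C\epsilon$, and hence $\|t-t'\|^2\le Cn_k\epsilon$. Each $j\in T\cup T'$ satisfies $|t_j|\ge1-\alpha_0$ or $|t_j-t_j'|\ge\alpha_0$. By (9),
$$|T\cup T'|\le(1-2\eta)n_k+Cn_k\epsilon/\alpha_0^2\le(1-\eta)n_k .$$
Now (7) gives $\langle q,\Theta q\rangle\ge c\|q\|^2$, and (10) gives (5).

*Proof of (d).* Fix $j$ and an $X$ satisfying the requirements above. Write $y=y^\perp+rX_j/\sqrt{n_k}$ with $y^\perp\perp X_j$. Given $y^\perp$, the scalar $r$ is Gaussian with variance at least $c$, so its density is bounded.

The function $r\mapsto\pi_j$ is continuous and piecewise affine. By (8), its slope is $1$ where $j\in T$, and $\|\Pi_TX_j\|^2/(\lambda n_k)$ where $j\notin T$. It is therefore nondecreasing. By (7), its slope is at least $c$ wherever $|T|\le(1-4\eta)n_k$.

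Hence the set of $r$ with $|T|\le(1-4\eta)n_k$ and $\big||\pi_j|-1\big|\le\alpha$ has length at most $C\alpha$. Summing over $j$ proves (d). ∎

## 5. A calculus of low-rank fields

All sums and products in this section have a bounded number of terms.

### Words and regular vectors

A **word** is a product of factors chosen from $\tilde Z$, $\tilde Z^\top$, $n_1A_1$, $n_2A_2$ and deterministic matrices of norm at most $C$. It is **smooth** if it contains $A_k$ only for regressions of type (Q).

A **regular vector** is a sum of smooth words applied to $u_1$, $u_2$, or deterministic vectors of bounded norm.

By Lemma 6 and the resolvent identity, regular vectors are bounded and $C$-Lipschitz in $\tilde Z$ on $\mathcal E$. Formula (6) can be written as
$$\dot v_k=n_kA_k\big(\dot{\tilde Z}^\top E_k\tilde Zu_k+\tilde Z^\top E_k\dot{\tilde Z}u_k\big).$$
By the product rule, the derivative of a regular vector is therefore a sum of terms
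$$M\dot{\tilde Z}h\quad\text{and}\quad M\dot{\tilde Z}^\top g,\tag{11}$$
where $M$ is a word and $g,h$ are regular.

Call a scalar $Y$ **concentrated** if $|Y|\le C$ on $\mathcal E$ and, for some bounded deterministic **centre** $\bar Y$,
$$\mathbb P(|Y-\bar Y|>\epsilon)\le Ce^{-cn\epsilon^3}\qquad(0<\epsilon\le1).$$
This property is preserved by sums, products and $O(1/n)$ perturbations. It is also preserved by reciprocals of variables bounded below by $c$ on $\mathcal E$.

**Lemma 7.** Inner products of regular vectors are concentrated. So is $n^{-1}\operatorname{tr}M$, for each square word $M$ with $\|M\|_*\le Cn$ on $\mathcal E$.

*Proof.* Let $Y$ be either quantity, and let $Z,Z'\in\mathcal E$ satisfy $\|Z-Z'\|_F\le r$. An inner product changes by at most $Cr/\sqrt n$.

For a word, change one factor at a time. We have $\|\tilde Z-\tilde Z'\|_*\le\|W\|_F\,r=\sqrt2\,r$. With the support held fixed, the resolvent identity bounds the change in $n_kA_k$ by $Cr$ in trace norm.

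Changing the support from $T_k$ to $T_k'$, through $T_k\cap T_k'$, changes $n_kA_k$ by a matrix of rank at most $|T_k\triangle T_k'|$, by block inversion. That matrix has bounded norm by (7). Moreover, $\|\pi-\pi'\|\le Cr$ by (5), so
$$|T_k\triangle T_k'|\le\mathcal N_\alpha(Z)+Cr^2/\alpha^2 .$$
In both cases, therefore,
$$|Y-Y'|\le C\Big(\frac r{\sqrt n}+\frac{\mathcal N_\alpha(Z)}n+\frac{r^2}{n\alpha^2}\Big).\tag{12}$$

Let $\bar Y$ be a median of $Y$ given $\mathcal E$, and let $0<\alpha\le1$. By Lemma 6(d) and Markov's inequality, the set
$$\{Z\in\mathcal E:\ Y\le\bar Y,\ \mathcal N_\alpha\le C'n\alpha\}$$
has probability at least $1/4$ for a large constant $C'$. Apply (F2) and (12) with $r^2=n\alpha^3$. This gives $\mathbb P(Y>\bar Y+C\alpha)\le Ce^{-cn\alpha^3}$. The lower tail is proved in the same way. ∎

In particular, $d_k/n$, $n_k/m_k$ and $\operatorname{tr}A_k$ are concentrated.

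### Fields

A **right vector** is a linear combination of regular vectors in $\mathbb R^{p+2}$ with concentrated coefficients. A **left vector** is $W$ times such a combination in $\mathbb R^N$. A **field** is a sum of products $xh^\top$ of a left and a right vector. Thus a field has the form
$$U=\sum_jc_jU_j,\qquad U_j=Wg_jh_j^\top,$$
with $c_j$ concentrated and $g_j,h_j$ regular.

**The concentrated coefficients are never differentiated.** That is, we define $\nabla U=\sum_jc_j\nabla U_j$, and use this in the formulas for $\delta U$ and $V(U)$. The same convention applies to derivatives of left and right vectors. Lemma 5 will be applied only to combinations with deterministic coefficients.

We next extend each $U_j=Wgh^\top$ off $\mathcal E$. By Kirszbraun's theorem and projection onto a ball, $g$ and $h$ extend to bounded $C$-Lipschitz functions of $\tilde Z$. Their derivatives are unchanged almost everywhere on $\mathcal E$. Factor $\nabla U_j=\mathcal L\mathcal K$, where
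$$\mathcal K\dot Z=(\dot g,\dot h),\qquad\mathcal L(\xi,\zeta)=W(\xi h^\top+g\zeta^\top).$$
Both factors have norm at most $C/\sqrt n$, and
$$\|\mathcal L\|_F^2=\|h\|^2\|W\|_F^2+(p+2)\|Wg\|^2\le C .$$
Also $\|U_j\|_F^2\le C/n$. So each extended $U_j$ satisfies the hypotheses of Lemma 5.

The next lemma computes the traces. Terms written $O(\cdot)$ are bounded almost everywhere on $\mathcal E$, with constants depending only on $K$.

**Lemma 8.** Let $U$ be a field, and write
$$\nabla U[\dot Z]=\sum_j\big(\dot x_j\,h_j^{\circ\top}+x_j^\circ\,\dot h_j^\top\big)$$
with left vectors $x_j,x_j^\circ$ and right vectors $h_j,h_j^\circ$. Expand $(\dot x_j,\dot h_j)_j$ by the product rule, and substitute
$$\dot Zh\ \mapsto\ \sum_j\langle h,h_j^\circ\rangle\xi_j,\qquad\dot Z^\top x\ \mapsto\ \sum_j\langle x,x_j^\circ\rangle\zeta_j .$$
This defines a linear map $\mathcal M$ of $(\xi_j,\zeta_j)_j$. Then
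$$\operatorname{tr}\nabla U=\operatorname{tr}\mathcal M+O(n^{-1}),\qquad\operatorname{tr}\big((\nabla U)^2\big)=\operatorname{tr}(\mathcal M^2)+O(n^{-2}),$$
and $nV(U)$ is concentrated.

*Proof.* Write $\nabla U=\mathcal L\mathcal K$, where now
$$\mathcal K\dot Z=(W^{-1}\dot x_j,\dot h_j)_j,\qquad\mathcal L(\xi,\zeta)=\sum_j\big(W\xi_jh_j^{\circ\top}+x_j^\circ\zeta_j^\top\big).$$
Powers of $\mathcal{LK}$ and $\mathcal{KL}$ have the same traces. For $\dot Z=\mathcal L(\xi,\zeta)$, the expressions in (11) become
$$\dot{\tilde Z}h=\sum_j\langle h,h_j^\circ\rangle W^2\xi_j+\sum_j\langle h,\zeta_j\rangle Wx_j^\circ,$$
$$\dot{\tilde Z}^\top g=\sum_j\langle Wg,x_j^\circ\rangle\zeta_j+\sum_j\langle W^2g,\xi_j\rangle h_j^\circ .$$
In each line, the second sum is a map of bounded rank and norm $O(1/n)$. The first sums give the stated substitution, conjugated by $W$ on the $\xi$ blocks.

Thus $\mathcal{KL}=\mathcal M_0+\mathcal R$, where $\mathcal M_0$ is similar to $\mathcal M$, $\|\mathcal M_0\|\le C/n$ and $\|\mathcal R\|_*\le C/n$. Both trace formulas follow.

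Each block of $n\mathcal M_0$ is a combination of words with concentrated coefficients. Each of these words either contains the factor $nW^2$ or has rank at most $p+2$, so its trace norm is at most $Cn$. By Lemma 7,
$$n\operatorname{tr}(\mathcal M^2)=n^{-1}\operatorname{tr}\big((n\mathcal M_0)^2\big)$$
is concentrated. So is $n\|U\|_F^2$, which is a polynomial in the coefficients and in inner products of regular vectors. ∎

For a single product $U=xh^\top$, the rule for $\operatorname{tr}\mathcal M$ is simple:

- A term $M\dot Zh_1$ in $\dot x$ contributes $\langle h_1,h\rangle\operatorname{tr}M$.
- A term $M\dot Z^\top x_1$ in $\dot h$ contributes $\langle x_1,x\rangle\operatorname{tr}M$.
- The other terms contribute nothing.

Call a scalar $Y$ **small** if $\mathbb P(|Y|>\epsilon)\le Ce^{-cn\epsilon^2}$ for $0<\epsilon\le1$. Write $Y_1\approx Y_2$ if $|Y_1-Y_2|\le Cn^{-1/4}$ with probability at least $1-C/n$.

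**Proposition 9.** Let $U=\sum_jc_jU_j$ be a field. Put $\bar U=\sum_j\bar c_jU_j$, and let $\nu_U$ be a centre of $nV(\bar U)$.

(a) $\delta U$ and $\delta\bar U$ are small.

(b) $\sqrt n\,\delta U\approx\sqrt n\,\delta\bar U$ and $nV(U)\approx\nu_U$.

(c) If $\nu_U\ge c$, then $\operatorname{Kol}(\sqrt{n/\nu_U}\,\delta\bar U)\le Cn^{-1/9}$.

(d) For each nonzero polynomial $\phi$ in $Z$,
$$\nu_U\ge n\,\big(\mathbb E\langle\bar U,\nabla\phi\rangle\big)^2\big/\,\mathbb E\phi^2-Cn^{-1/3}.$$

*Proof.* Part (a) follows from Lemma 5(a) for each $U_j$ and the boundedness of the coefficients.

With probability at least $1-C/n$, we have
$$|c_j-\bar c_j|+|nV(\bar U)-\nu_U|\le C(\log n/n)^{1/3},\qquad\sqrt n\,|\delta U_j|\le C\sqrt{\log n}.$$
Also, $nV$ is a quadratic form in the coefficients with bounded entries. This gives (b).

Part (c) follows from Lemma 8 and Lemma 5(c).

For (d), Gaussian integration by parts gives $\mathbb E\langle\bar U,\nabla\phi\rangle=\mathbb E[\phi\,\delta\bar U]$. Apply Cauchy–Schwarz, Lemma 5(b), and $n\mathbb EV(\bar U)=\nu_U+O(n^{-1/3})$. ∎

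## 6. Proofs of the main results

### 6.1 The error of CAD is a divergence

The vector $a_k=(n_k/m_k)WE_k\tilde Zu_k$ is a left vector, and $b_k=G^\top a_k$ is a right vector. Put $\Lambda_k=D_kGA_k$ and $L_k=I_p-G^\top\Lambda_k$. From (6),
$$\dot a_k=R_k\dot Zu_k-\Lambda_k\dot Z^\top a_k,\qquad\dot b_k=G^\top R_k\dot Zu_k+L_k\dot Z^\top a_k.\tag{13}$$

We have $\operatorname{tr}R_k=1$ and $\operatorname{tr}L_k=p-d_k$. Let $e$ be a bounded deterministic vector in the span of $e_{p+1},e_{p+2}$. Lemma 8 gives
$$\delta(a_ke^\top)=\langle a_k,Ze\rangle-\langle s_k,e\rangle+O(1/n),\tag{14}$$
$$\delta(a_kb_l^\top)=B_{kl}+\langle v_k,b_l\rangle-(p-d_l)Q_{kl}+O(1/n).\tag{15}$$

For bounded deterministic $\omega\in\mathbb R^2$, set
$$a_\omega=\sum_l\omega_la_l,\qquad b_\omega=\sum_l\omega_lb_l,\qquad U_\omega=a_\omega s_1^\top-a_1b_\omega^\top .$$
Since $\langle a_l,Zs_1\rangle-\langle v_1,b_l\rangle=\langle f_1,a_l\rangle$, formulas (14) and (15) give the main identity
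$$\sum_{l=1}^2\omega_l(F_l-S_{1l})=\delta U_\omega+O(1/n).\tag{16}$$

It remains to treat $F_3$. Let
$$\Delta=\frac{n_{12}}{n_2}D_2-D_1D_2,\qquad x_0=\frac1{n_2}\Delta\Big(I+\frac{d_1}{m_1}D_1\Big)f_1 .$$
The matrix $\Delta$ is diagonal, traceless and supported on $I_2$. The vector $x_0$ is a left vector, because $\Delta f_1/n_2=W\Delta E_2\tilde Zu_1$. From the definition of $F_3$,
$$F_3=\frac{(p-d_1-d_2)n_2}{n_1m_2}\langle x_0,f_2\rangle .$$

Formula (6) gives $\dot u_2=-\dot v_2$ and $\dot f_1=(I-H_1)\dot Zu_1-m_1GA_1\dot Z^\top a_1$. By Lemma 8,
$$\delta(x_0u_2^\top)=(1+\operatorname{tr}A_2)\langle x_0,f_2\rangle-\psi\langle u_1,u_2\rangle+O(1/n),$$
$$\delta(x_0e_{p+1}^\top)=\langle x_0,w^\perp\rangle-\kappa\psi+O(1/n),\tag{17}$$
where
$$n_2\psi=\operatorname{tr}\Big(\Delta\Big(I+\frac{d_1}{m_1}D_1\Big)(I-H_1)\Big)=\operatorname{tr}\big(\Delta(n_1R_1-D_1)\big).$$
The last equality uses $H_1=H_1D_1$ and $\operatorname{tr}\Delta=0$.

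Rotating the rows in $I_1$ by $O\in SO(n_1)$ preserves the law of the data. It leaves $m_1$ unchanged and sends $R_1$ to $OR_1O^\top$. The function $O\mapsto n_1\operatorname{tr}(\Delta OR_1O^\top)$ has Haar mean $\operatorname{tr}(\Delta D_1)$. Since $\|R_1\|\le1/m_1$, it is $C\sqrt{n_1}$-Lipschitz when $m_1\ge cn_1$. By (F3),
$$\mathbb P(|\psi|>x/n)\le2e^{-cx^2}+Ce^{-cn}.\tag{18}$$

The coefficient
$$c_*=\frac{(p-d_1-d_2)n_2}{n_1m_2(1+\operatorname{tr}A_2)}$$
is concentrated. With the field $U_*=c_*x_0u_2^\top$, we conclude that
$$F_3=\delta U_*+O(|\psi|+1/n).\tag{19}$$

### 6.2 Proof of Theorem 1

By (16), (18), (19) and Proposition 9(a), the variables $F_1-\kappa^2$, $F_2-\kappa^2\beta$ and $F_3$ are small. Since $\kappa\ge1/K$ and $|\beta|\le K$, the errors $\hat\beta_{\rm cad}-\beta$ and $\tilde\beta-\beta$ are small too. ∎

### 6.3 Proof of Theorem 2

Take $\omega=(-\beta,1)$, so that $\sum_l\omega_lS_{1l}=0$. By (16), (18), (19) and Proposition 9(b),
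$$\sqrt n\,F_1(\hat\beta-\beta)\approx\sqrt n\,\delta\bar U.\tag{20}$$
This holds both for $(\hat\beta,U)=(\hat\beta_{\rm cad},U_\omega+U_*)$ and for $(\hat\beta,U)=(\tilde\beta,U_\omega)$.

We show that $\nu_U\ge c$ in both cases. Let $\phi=\langle w^\perp,D_2z\rangle$, so that $\mathbb E\phi^2=n_2$ and $\mathbb E\|W\nabla\phi\|_F^2\le4$. Then
$$\langle U_\omega,\nabla\phi\rangle=\kappa\langle a_2,z\rangle-\kappa\beta\langle a_1,D_2z\rangle,\qquad\langle U_*,\nabla\phi\rangle=c_*\big(\kappa\beta\langle x_0,z\rangle+\sigma\langle x_0,w^\perp\rangle\big).$$
The terms behave as follows.

- By (14), $\langle a_2,z\rangle\approx\sigma$.
- By (17) and (18), $\langle x_0,w^\perp\rangle\approx0$.
- The vectors $a_1$ and $x_0$ are independent of $z$ and have norm $O(n^{-1/2})$. So $\langle a_1,D_2z\rangle\approx0$ and $\langle x_0,z\rangle\approx0$.

Thus $\langle U,\nabla\phi\rangle\approx\kappa\sigma$. Each term $U_j$ satisfies $|\langle U_j,\nabla\phi\rangle|\le C\|W\nabla\phi\|_F$ everywhere. Hence $\langle\bar U,\nabla\phi\rangle-\kappa\sigma$ is bounded in $L^2$ and tends to zero in probability, uniformly under Assumption A. Its mean therefore tends to zero uniformly. Proposition 9(d) and $n_2\le Kn$ give
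$$\nu_U\ge\kappa^2\sigma^2n/n_2-o(1)\ge c .$$

Since $F_1-\kappa^2$ and $\delta\bar U$ are small, (20) gives $\sqrt n(\hat\beta_{\rm cad}-\beta)\approx\sqrt n\,\delta\bar U/\kappa^2$. Proposition 9(c) proves the theorem with $\tau=\sqrt{\nu_U}/\kappa^2$. ∎

### 6.4 Proof of Theorem 3(a)

Apply Lemma 8 to $U_\omega$, with
$$x_l=a_l,\qquad h_l=b_l,\qquad h_l^\circ=\omega_ls_1-\mathbf 1_{l=1}b_\omega,\qquad x_l^\circ=-\omega_la_1 .$$
Put
$$\Gamma_{kl}=\langle u_k,h_l^\circ\rangle=\omega_lS_{1k}+\mathbf 1_{l=1}\langle v_k,b_\omega\rangle,$$
and note that $\langle a_k,x_l^\circ\rangle=-\Xi_{kl}$. By (13), block $(k,l)$ of $\mathcal M$ is
$$\begin{pmatrix}\Gamma_{kl}R_k&\Xi_{kl}\Lambda_k\\ \Gamma_{kl}G^\top R_k&-\Xi_{kl}L_k\end{pmatrix}.$$

Since $\Lambda_kG^\top=H_k^\top$ and $R_l$ is symmetric,
$$\operatorname{tr}(\Lambda_kG^\top R_l)=\operatorname{tr}(H_kR_l),\qquad\operatorname{tr}(L_kL_l)=p-d_k-d_l+\operatorname{tr}(H_kH_l).$$
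Since $s_1\perp b_\omega$,
$$\|U_\omega\|_F^2=S_{11}\,\omega^\top Q\omega+Q_{11}\,\omega^\top B\omega .$$
So, up to $O(n^{-2})$, $V(U_\omega)$ equals (3) with $F_1,\hat\Gamma$ replaced by $S_{11},\Gamma$.

The differences $F_1-S_{11}$ and $\hat\Gamma_{kl}-\Gamma_{kl}$ are small, by (15) and (16). So is $\tilde\beta-\beta$.

On $\mathcal E$, the following quantities are bounded:
$$nQ_{kl},\quad B_{kl},\quad n\operatorname{tr}(R_kR_l),\quad\operatorname{tr}(H_kR_l),\quad n^{-1}\operatorname{tr}(L_kL_l).$$
For the first trace, use $R_l\succeq0$, $\operatorname{tr}R_l=1$ and $\|R_k\|\le C/n$. For the other two, use that the ranks are at most $p$, that $\|\Lambda_k\|$ and $\|G^\top R_l\|$ are at most $C/\sqrt n$, and that $\|L_k\|\le C$.

For $U=U_{(-\beta,1)}$, it follows that
$$n\hat V\approx nV(U)\approx\nu_U\in[c,C].$$
Combine this with (20) and Proposition 9(a). With probability at least $1-C/n$, the studentized statistic is within $Cn^{-1/4}\sqrt{\log n}$ of $\sqrt{n/\nu_U}\,\delta\bar U$. Proposition 9(c) finishes the proof. ∎

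### 6.5 Proof of Theorem 3(b)

By the preceding proof, it suffices to show that $\hat B_{22}-B_{22}$ is small.

Here $D_1=I$, and $P$ is the projection onto $\ker X^\top$, of rank $m_1$. The vector
$$Pa_2=a_2-WE_1\tilde Z(n_1A_1)b_2$$
is a left vector. Its derivative is
$$P\dot a_2-P\dot ZA_1b_2-GA_1\dot Z^\top Pa_2 .$$
We have $PG=0$ and $\langle b_2,A_1b_2\rangle=\|H_1a_2\|^2$. By Lemma 8,
$$\delta(Pa_2b_2^\top)=\operatorname{tr}(PR_2)\langle v_2,b_2\rangle+m_1\|H_1a_2\|^2-(p-d_2)\|Pa_2\|^2+O(1/n).$$
Together with (15) for $k=l=2$, this proves the claim, provided that $\operatorname{tr}(PR_2)\ge c$ with probability at least $1-Ce^{-cn}$.

To prove that bound, fix $T\subseteq[p]$ with $|T|\le(1-\frac1{2K})n_2$. Let $\Pi_T$ be the projection onto the vectors supported on $I_2$ and orthogonal to the columns of $X_T$. Its rank is at least $n_2/(2K)$.

Given $X_T$, the range of $P$ is a uniformly distributed $m_1$-dimensional subspace of $\ker X_T^\top$. That kernel has dimension at least $cn_1$ and contains the range of $\Pi_T$. So $\operatorname{tr}(P\Pi_T)$ has conditional mean at least $cn_2$, and it is a $2\sqrt{n_2}$-Lipschitz function of a Haar rotation. By (F3), it falls below half its mean with probability at most $2e^{-cn_1n_2}$. A union bound covers all such $T$.

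Finally, on $\mathcal E$ we have $m_2R_2\succeq c\,\Pi_T$ for one of these sets:

- in case (L), take $T=T_2$;
- in case (Q) with $n_2\ge(1+1/K)p$, take $T=[p]$;
- in case (Q) with $\mu_2\ge1/K$, take $T=\emptyset$.

Hence $\operatorname{tr}(PR_2)\ge c$ with the required probability. ∎

### 6.6 Proof of Corollary 4

Embed the single regression in our model by taking $I_2=I_1$, $\beta=0$, $\theta=\gamma$, $\sigma=\kappa$ and $\Omega_2=\Omega_1$. Use (16) with $\omega=(1,0)$.

For $\phi=(\|w^\perp\|^2-n)/2$, we have $\mathbb E\phi^2=n/2$. By (14),
$$\langle U_\omega,\nabla\phi\rangle=\kappa\langle a_1,w^\perp\rangle\approx\kappa^2 .$$
The argument of §6.3 gives $\nu_{U_\omega}\ge2\kappa^4-o(1)$. The argument of §6.4 then gives the Berry–Esseen bound.

For $\omega=(1,0)$, only the term $k=l=1$ remains in (3). For the Lasso,
$$\operatorname{tr}(R_1^2)=1/m_1,\qquad\operatorname{tr}(H_1R_1)=0,\qquad\operatorname{tr}(H_1^2)=d_1,$$
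$$Q_{11}=\varrho/m_1,\qquad F_1+B_{11}=\varrho+(p-d_1)Q_{11},\qquad\hat\Gamma_{11}=2F_1-\varrho .$$
Substituting into (3) gives the stated formula. ∎

## References

[B] P. C. Bellec. Out-of-sample error estimation for M-estimators with convex penalty. *Inf. Inference* 12 (2023).

[BDKPT] P. C. Bellec, J.-H. Du, T. Koriyama, P. Patil, K. Tan. Corrected generalized cross-validation for finite ensembles of penalized estimators. arXiv:2310.01374.

[BEM] M. Bayati, M. A. Erdogdu, A. Montanari. Estimating LASSO risk and noise level. *NeurIPS* (2013).

[BZ] P. C. Bellec, C.-H. Zhang. Debiasing convex regularized estimators and interval estimation in linear models. *Ann. Statist.* 51 (2023).

[CLM] X. Chen, L. Liu, R. Mukherjee. Method-of-moments inference for GLMs and doubly robust functionals under proportional asymptotics. arXiv:2408.06103.

[CM] M. Celentano, A. Montanari. Correlation adjusted debiased Lasso: debiasing the Lasso with inaccurate covariate model. *J. R. Stat. Soc. B* 86 (2024), 1455–1482. Numbering refers to the 2021 version, arXiv:2107.14172.

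[CMW] M. Celentano, A. Montanari, Y. Wei. The Lasso with general Gaussian designs with applications to hypothesis testing. *Ann. Statist.* 51 (2023).

[D] L. H. Dicker. Variance estimation in high-dimensional linear models. *Biometrika* 101 (2014).

[HMT] N. Halko, P.-G. Martinsson, J. A. Tropp. Finding structure with randomness. *SIAM Rev.* 53 (2011).

[J] K. Johansson. On fluctuations of eigenvalues of random Hermitian matrices. *Duke Math. J.* 91 (1998).

[L] J. Lu. Optimal linear functional estimation for proportionally high-dimensional linear models. arXiv:2610.06875.

[MM] L. Miolane, A. Montanari. The distribution of the Lasso: uniform control over sparse balls and adaptive parameter tuning. *Ann. Statist.* 49 (2021).

[MMMW] S. McGrath, D. Mukherjee, R. Mukherjee, Z. J. Wang. Optimal nuisance function tuning for estimating a doubly robust functional under proportional asymptotics. arXiv:2509.25536.

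[R] R. Ramer. On nonlinear transformations of Gaussian measures. *J. Funct. Anal.* 15 (1974).

[T] R. J. Tibshirani. The lasso problem and uniqueness. *Electron. J. Stat.* 7 (2013).

[TRB] K. Tan, G. Romon, P. C. Bellec. Noise covariance estimation in multi-task high-dimensional linear models. arXiv:2206.07256.

[V] R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
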